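\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mon}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defas}{\coloneqq}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\clip}{clip}

\title{Limit-sure winning and value approximation for small memory policies are NP-complete,\\ even against an opponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
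Partially observable Markov decision processes (POMDPs) describe a controller that acts without seeing the state.
Asadi, Chatterjee, Saona, and Shafiee proved that it is NP-complete to decide whether policies with small memory can reach a target with probability arbitrarily close to~1.
We show that this problem stays in NP when the controller faces an opponent with perfect information and unbounded memory, for reachability, parity, and long-run average objectives.
The same bound holds at every other threshold, up to an exponentially small relative error.
We also give matching bounds on how close to~1 a value below~1 can be, on the smallest probabilities that near-optimal policies need, and, for POMDPs under the Exponential Time Hypothesis, on the running time in terms of the policy size.
If the opponent is also memoryless and partially informed, then both problems become $\Sigma_2^p$-complete.
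\end{abstract}

\section{Introduction}

\paragraph{POMDPs and games.}
In a Markov decision process (MDP), a controller picks actions and the state responds at random~\cite{Put94}.
In a partially observable MDP (POMDP), the controller sees only an observation of the state.
Both models assume that the law of the environment is known.
Partially observable stochastic games drop this assumption by adding an opponent whose actions also affect the transitions.
For worst-case guarantees, the opponent is allowed to see and remember the whole history.

\paragraph{Objectives and computational problems.}
We measure a policy by its worst-case \emph{loss}.
For reachability and parity objectives, this is the probability of failure.
For long-run average objectives, it is the average cost.
The \emph{almost-sure} problem asks for a policy with loss zero, and the \emph{limit-sure} problem asks whether the loss can be made arbitrarily small.
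The \emph{approximation} problem compares the optimal loss with an arbitrary threshold, up to a given relative error.
At threshold zero, it is the limit-sure problem.

\paragraph{Previous results.}
For unrestricted policies, the limit-sure and approximation problems are undecidable already for reachability in POMDPs~\cite{GO10,MHC03}.
This motivates the study of policies with small memory.
For them, almost-sure reachability in POMDPs is NP-complete~\cite{CCD16}, whereas deciding whether a given probability can be attained is complete for the existential theory of the reals (ETR)~\cite{J18,JKPW21}.
Asadi, Chatterjee, Saona, and Shafiee~\cite{ACSS24} proved that limit-sure reachability in POMDPs is NP-complete, and deduced the same for parity objectives.

\paragraph{Our contributions.}
We strengthen the theorem of~\cite{ACSS24} as follows; see Table~\ref{tab:results}.
\begin{enumerate}
\item Membership in NP holds against a perfectly informed opponent, for all three objectives, and for approximation at every threshold (Theorem~\ref{thm:main}).
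It extends to memory bounds in unary and to teams of controllers.
\item Three accompanying bounds are optimal up to constants in the exponents (Theorem~\ref{thm:sharp}).
They concern the least positive optimal loss, the least probability that near-optimal policies need, and the running time for POMDPs.
The last one separates two problems that are both NP-complete: with the policy size as the parameter, almost-sure reachability is fixed-parameter tractable and limit-sure reachability is W[1]-hard.
\item The assumption on the opponent cannot be dropped unless the polynomial hierarchy collapses.
Against a memoryless, partially informed opponent, both problems are $\Sigma_2^p$-complete (Theorem~\ref{thm:two}).
\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|}
\hline
Opponent & Objectives & Limit-sure & Approximation\\
\hline\hline
None & Reachability, parity & NP~\cite{ACSS24} & \textbf{NP}\\
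\hline
None & Long-run average & \textbf{NP} & \textbf{NP}\\
\hline
Perfectly informed & All three & \textbf{NP} & \textbf{NP}\\
\hline
Memoryless, partially informed & All three & $\boldsymbol{\Sigma_2^p}$ & $\boldsymbol{\Sigma_2^p}$\\
\hline
\end{tabular}
\caption{Classes for which the problems are complete under memoryless policies. Bold entries are established here.}
\label{tab:results}
\end{table}

\paragraph{Technical contributions.}
The verifier of~\cite{ACSS24} analyses one family of Markov chains.
An opponent can choose among exponentially many such families.
We handle all of them with one small system of inequalities, which is bilinear in the weights of the actions and in the gaps between consecutive values and biases.
The system involves no subtraction, so it tolerates multiplicative errors.
After taking logarithms, the size of its solutions is controlled by a linear program made of two totally unimodular blocks.
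The proof of membership in NP therefore needs no real algebraic geometry, and it gives explicit bounds.

\paragraph{Related works.}
Ranks of actions as witnesses come from~\cite{ACSS24}.
Brice, Henzinger, Montaseri, Shafiee, and Thejaswini~\cite{B26b} combined ranks, spanning forests, and matroid intersection to show that limit-sure reachability is NP-complete for a team playing against an opponent.
Their players observe the state, and their upper bound is a special case of Corollary~\ref{cor:team}.

For perfectly observed concurrent games, Frederiksen and Miltersen~\cite{FM13} introduced floating-point strategies, Asadi and Chatterjee~\cite{AC26} placed value approximation in TFNP, and a polynomial-time algorithm followed~\cite{ACIT26}.
The idea of rounding the gaps between consecutive values appears in~\cite{AC26,ACIT26} for discounted values.
We use it for undiscounted values and biases, and we treat the gaps and the policy together as unknowns.
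Stability of values under relative perturbations of the transitions is classical~\cite{Sol03}.

One of our lower bounds uses the Purgatory games of~\cite{HKM09,HIM14}.
Our compression arguments are in the spirit of~\cite{FT87,Son85}.
For finite game trees with imperfect recall, related $\Sigma_2^p$-completeness results appear in~\cite{KM92,T24}.

\section{Preliminaries}

\paragraph{Notation.}
We write $[k]=\{1,\dots,k\}$ and $t^+=\max\{t,0\}$, and $\Delta(X)$ for the distributions on $X$.
Logarithms are in base two.

\paragraph{Games.}
A \emph{game} is a tuple $G=(\S,\A,\B,\delta,\Z,o,s_0)$ consisting of
\begin{itemize}
\item a finite set of states $\S$ with an initial state $s_0$;
\item finite action sets $\A$ for the controller and $\B$ for the opponent;
\item a transition function $\delta\colon\S\times\A\times\B\to\Delta(\S)$;
\item a finite set of observations $\Z$ with a map $o\colon\S\to\Z$.
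\end{itemize}
In each step, the players choose their actions simultaneously and the next state is drawn according to $\delta$.
A POMDP is a game with $|\B|=1$.
All numbers in the input are rationals written in binary, and $|G|$ is the length of the input.

\paragraph{Policies and strategies.}
A \emph{memoryless policy} is a map $\sigma\colon\Z\to\Delta(\A)$.
Its \emph{support} is the set of pairs $(z,a)$ with $\sigma(z)(a)>0$.
A policy with memory $m$ starts in memory state~$1$, draws actions by a map $[m]\times\Z\to\Delta(\A)$, and updates its memory by a map $[m]\times\Z\times\A\to[m]$.
Policies are memoryless unless stated otherwise.
A \emph{strategy} $\tau$ of the opponent maps each finite history of states and actions to an element of $\Delta(\B)$.

\paragraph{Objectives and loss.}
The loss $L(\sigma,\tau)$ is defined as follows.
\begin{itemize}
\item A \emph{parity} objective gives each state an integer priority.
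The loss is the probability that the least priority seen infinitely often is odd.
\item A \emph{long-run average} objective gives each state a cost $c(s)\in[0,1]$.
The loss is $\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb{E}[c(s_t)]$.
\item A \emph{reachability} objective specifies an absorbing target $\top$.
The loss is the probability of never visiting $\top$.
\end{itemize}
Reachability is a special case of each of the other two: label $\top$ with $0$ and all other states with $1$.
We put
\[
L(\sigma)\defas\sup_\tau L(\sigma,\tau),\qquad L^*\defas\inf_\sigma L(\sigma),
\]
and call $1-L^*$ the value.
Throughout, $n\defas|\S|$, the \emph{policy size} is $d\defas|\Z||\A|$, and $\mu$ is the least nonzero number among the transition probabilities and costs.

\paragraph{Problems.}
The game is \emph{limit-sure winning} if $L^*=0$.
In the \emph{approximation problem}, we are also given rationals $\lambda\ge0$ and $\eps>0$ in binary.
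We must accept if $L^*\le\lambda$ and reject if $L^*>(1+\eps)\lambda$.
This promise problem belongs to a class if some language in the class separates the two cases.

\section{Computational Complexity}

We begin with two examples of behaviour that reachability in POMDPs does not capture.
The first is the classical hide-or-run game; see~\cite{dAHK07}.

\begin{example}[An opponent]\label{ex:run}
In state $s_0$, the controller hides or runs, and the opponent waits or throws.
The pair (hide, wait) stays in $s_0$, the pair (run, throw) leads to an absorbing state $\bot$, and the other two pairs lead to $\top$.
Running with probability $p>0$ has loss $p$, and never running has loss $1$.
\end{example}

\begin{example}[Average costs]\label{ex:avg}
Take a POMDP with one observation and states $s_0,s_1,s_2$ of costs $1,0,0$.
Action $a$ follows the cycle $s_0\to s_1\to s_2\to s_0$.
Action $a'$ sends $s_2$ to $s_1$ and fixes the other states.
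Playing $a$ with probability $p>0$ has loss $p/(1+2p)$.
Hence $L^*=0$, although no policy reaches a recurrent class of cost zero.
\end{example}

\paragraph{Main idea.}
In Example~\ref{ex:run}, the losses from $\top,s_0,\bot$ are $0,p,1$, with gaps $y_1=p$ and $y_2=1-p$.
The condition that throwing does not increase the expected loss reads $x_{\mathrm{run}}\,y_2\le x_{\mathrm{hide}}\,y_1$, where $x$ lists the action probabilities.
We show that it is enough to satisfy such conditions up to a constant factor.
For limit-sure winning, one then only compares orders of magnitude.

Our main results are the following.

\begin{theorem}\label{thm:main}
For games with a reachability, parity, or long-run average objective, the limit-sure problem and the approximation problem under memoryless policies are NP-complete.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\gamma\defas(\mu/(2|\A|))^n$ and $H\defas\binom{n+d}{d}$.
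\begin{enumerate}
\item[(a)] In every game, $L^*=0$ or $L^*\ge\gamma$.
For all $n\ge3$, $|\A|\ge1$, and rational $\mu\in(0,1/2]$, some reachability game has $L^*=(\mu/|\A|)^{n-2}$.
\item[(b)] In every game and for every $\eps\in(0,1/4]$, some policy with loss at most $L^*+\eps$ has all its positive probabilities at least $(\eps\mu)^{O(H^4)}$.
Conversely, for all $n,d\ge20$, there is a limit-sure winning reachability game with at most $n$ states, policy size at most $d$, and $\mu\ge1/2$, in which every policy with loss at most $\eps$ uses a positive probability at most $\eps^{H^{1/80}}$.
For $d\le n$, this game is a POMDP.
\item[(c)] Limit-sure reachability in a POMDP $G$ is decidable in time $|G|^{O(d)}$.
It is W[1]-hard with parameter $d$.
Under the Exponential Time Hypothesis, it is not decidable in time $f(d)|G|^{o(d)}$ for any computable~$f$.
\end{enumerate}
\end{theorem}

For comparison with~(c), almost-sure reachability depends only on the support of the policy, so it is decidable in time $2^d|G|^{O(1)}$.

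After recalling some known tools, we prove the upper bounds and then the lower bounds.
We close the section with extensions.

\subsection{Previous Concepts}

\paragraph{Maximal forests.}
Let $P$ be a stochastic matrix on $\S$, and let $P^*\defas\lim_T\frac1T\sum_{t<T}P^t$.
A \emph{maximal forest} $F$ selects one root in each recurrent class.
For every other state $s$, it selects a successor $F(s)$ with $P(s,F(s))>0$, without creating a cycle.
Let $F[s]$ be the root reached from $s$, and let $P(F)$ be the product of $P(s,F(s))$ over the non-roots.

\begin{theorem}[Markov chain tree theorem~\cite{LR83,AT89}]\label{thm:tree}
With sums ranging over maximal forests,
$P^*(s,t)=\sum_{F:F[s]=t}P(F)\big/\sum_FP(F)$.
\end{theorem}

\paragraph{MDPs.}
Fixing a policy leaves a finite MDP in which the opponent maximizes the loss.

\begin{theorem}[{\cite[Sections 9.1 and 9.3]{Put94}}]\label{thm:mdp}
In a finite MDP with transitions $p$ and costs $c$, let $g(s)$ be the maximal long-run average cost from $s$.
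It is attained by a deterministic stationary strategy.
Moreover, there is $h\in\RR^\S$ such that, for all states $s$ and actions $b$,
\[
\sum_tp(s,b)(t)\,g(t)\le g(s),\qquad c(s)+\sum_tp(s,b)(t)\,h(t)\le g(s)+h(s).
\]
\end{theorem}

\begin{theorem}[{\cite[Section 10.6]{BK08}}]\label{thm:parity}
In a finite MDP with priorities, let $W$ be the union of the end components whose least priority is odd.
The set $W$ depends only on which transitions have positive probability, and it is computable in polynomial time.
The maximal probability of violating the parity condition equals the maximal probability of reaching $W$.
\end{theorem}

\paragraph{Linear inequalities.}
The next statement is Cramer's rule applied to the equations of a minimal face of a polyhedron.

\begin{theorem}[{\cite[Chapters 8 and 10]{Sch86}}]\label{thm:cramer}
Let $M$ be an integer matrix with $k$ columns whose minors have absolute value at most $T$, where $T\ge1$.
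If $M\xi\ge b$ is feasible, then it has a solution with $\|\xi\|_\infty\le kT\|b\|_\infty$.
If $b$ is integral, then $\xi$ can be chosen so that a positive integer multiple of it is integral and obeys the same bound.
\end{theorem}

\subsection{Upper Bound}

The argument has five steps.
\begin{enumerate}
\item We reduce all objectives to long-run averages (Lemma~\ref{lem:reduce}).
\item We characterize the loss by bilinear inequalities that tolerate multiplicative errors (Lemma~\ref{lem:system}).
\item We derive small integer witnesses for limit-sure winning (Lemmas~\ref{lem:det} and~\ref{lem:rank}).
\item We derive small floating-point witnesses for all thresholds (Lemmas~\ref{lem:compress} and~\ref{lem:verify}).
\item We show that a small enough loss can be driven to zero (Lemma~\ref{lem:power}).
\end{enumerate}

\begin{lemma}\label{lem:reduce}
Given a game $G$ and a support $I$, one can compute in polynomial time a long-run average game $G_I$ in which every policy with support $I$ has the same loss as in $G$.
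The states, actions, and observations are unchanged, and $\mu$ does not decrease.
\end{lemma}

\begin{proof}
For a long-run average objective, take $G_I=G$.
For a parity objective, all policies with support $I$ give the same set $W$ in Theorem~\ref{thm:parity}.
Make the states of $W$ absorbing with cost $1$, and give the other states cost $0$.
The long-run average cost is then the probability of reaching $W$.
\end{proof}

Whenever a support $I$ is fixed in this subsection, $\delta$ and $c$ refer to $G_I$.

\paragraph{Weights.}
A vector $x\in\RR_{>0}^I$ defines the policy $\sigma_x$ that plays $a$ at $z$ with probability proportional to $x_{z,a}$.
With sums over the actions $a$ such that $(o(s),a)\in I$, put
\[
q(s,b,t)\defas\sum_ax_{o(s),a}\,\delta(s,a,b)(t),\qquad Q(s)\defas\sum_ax_{o(s),a}.
\]
A map $\beta\colon\S\to\B$ yields the Markov chain $P(s,t)=q(s,\beta(s),t)/Q(s)$.
Multiplying the numerator and denominator in Theorem~\ref{thm:tree} by $\prod_sQ(s)$ gives
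\begin{equation}\label{eq:forest}
L(\sigma_x,\beta)=\frac{\sum_Fc(F[s_0])\,\omega(F)}{\sum_F\omega(F)},\qquad
\omega(F)\defas\prod_{s\text{ non-root}}q(s,\beta(s),F(s))\prod_{s\text{ root}}Q(s).
\end{equation}

\paragraph{Patterns.}
A \emph{pattern} consists of a support $I$ and two maps $\rho,\theta\colon\S\to\{0,\dots,n\}$.
A vector of \emph{gaps} $y\in\RR_{>0}^{2n}$ then defines
\[
g(s)\defas\sum_{i=1}^{\rho(s)}y_i,\qquad h(s)\defas\sum_{i=1}^{\theta(s)}y_{n+i}.
\]
Call a pair $(s,b)$ \emph{flat} if $\rho(t)=\rho(s)$ whenever $q(s,b,t)>0$.
This depends only on the pattern.
For a pair that is not flat, put
\[
U_{s,b}\defas\sum_tq(s,b,t)\,(g(t)-g(s))^+,\qquad V_{s,b}\defas\sum_tq(s,b,t)\,(g(s)-g(t))^+.
\]
For a flat pair, put
\begin{align*}
U_{s,b}&\defas\sum_tq(s,b,t)\bigl[c(s)+(h(t)-h(s))^+\bigr],\\
V_{s,b}&\defas\sum_tq(s,b,t)\bigl[g(s)+(h(s)-h(t))^+\bigr].
\end{align*}
Each positive part is a sum of gaps determined by the pattern.
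Set $y_0\defas1$ and $C\defas2n|\A|$.
Then every $U_{s,b}$ and $V_{s,b}$ is a polynomial with at most $C$ monomials, each of the form $x_ey_i$ with $e\in I$ and $0\le i\le 2n$, and with coefficients in $[\mu,1]$.
These polynomials are computable from the pattern in polynomial time.
For $\kappa\ge1$, we call $(x,y)$ a \emph{$\kappa$-solution} if $U_{s,b}\le\kappa V_{s,b}$ for all pairs $(s,b)$.

\begin{lemma}\label{lem:system}
Let $x\in\RR^I_{>0}$.
\begin{enumerate}
\item[(i)] There are $\rho,\theta,y$ such that $(x,y)$ is a $1$-solution and $g(s_0)=L(\sigma_x)$.
\item[(ii)] If $(x,y)$ is a $\kappa$-solution, then $L(\sigma_x)\le\kappa^{n+2}g(s_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
Part (i) rewrites Theorem~\ref{thm:mdp}.
For (ii), we absorb $\kappa$ into the transitions that lead downwards, and we use~\eqref{eq:forest} to bound the effect of this change.
\end{proof}

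\begin{proof}
(i) Take $g,h$ from Theorem~\ref{thm:mdp} for the MDP left by $\sigma_x$, and add a constant to $h$ to make it nonnegative.
Let $g_1<\dots<g_k$ be the distinct positive values of $g$, and let $g_0=0$.
Put $y_i=g_i-g_{i-1}$, and put $\rho(s)=i$ when $g(s)=g_i$.
Treat $h$ in the same way, and set all unused gaps to $1$.
Multiplying the inequalities of Theorem~\ref{thm:mdp} by $Q(s)$ and rearranging gives $U_{s,b}\le V_{s,b}$.

(ii) By Theorem~\ref{thm:mdp}, it suffices to bound $L(\sigma_x,\beta)$ for each $\beta\colon\S\to\B$.
Call a transition from $s$ to $t$ \emph{downward} if $(s,\beta(s))$ is not flat and $g(t)<g(s)$, or if it is flat and $h(t)<h(s)$.
Let $q'(s,t)$ be $\kappa q(s,\beta(s),t)$ for downward transitions and $q(s,\beta(s),t)$ otherwise.
Put $Q'(s)=\sum_tq'(s,t)$ and $P'(s,t)=q'(s,t)/Q'(s)$.
Note that $Q\le Q'\le\kappa Q$.

The sum $\sum_tq'(s,t)(g(t)-g(s))$ vanishes if $(s,\beta(s))$ is flat, and it equals $U_{s,\beta(s)}-\kappa V_{s,\beta(s)}\le0$ otherwise.
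Hence $P'g\le g$.
If a state minimizes $g$ within a recurrent class, then so do all its successors.
Thus $g$ is constant on each recurrent class.
Since the gaps are positive, $(s,\beta(s))$ is flat for every recurrent state $s$.
For such a state, the inequality $U\le\kappa V$ reads
\[
Q(s)c(s)+\sum_tq'(s,t)(h(t)-h(s))\le\kappa Q(s)g(s).
\]
Dividing by $Q'(s)$ gives $c(s)/\kappa+(P'h-h)(s)\le\kappa g(s)$.

Let $\nu$ be row $s_0$ of $(P')^*$.
It is supported on recurrent states and satisfies $\nu P'=\nu$.
Also, $\nu g\le g(s_0)$ because $P'g\le g$.
Averaging the last inequality over $\nu$ therefore gives $\nu c\le\kappa^2g(s_0)$.

Finally, $\nu c$ is given by~\eqref{eq:forest} with $q',Q'$ in place of $q,Q$.
This replacement multiplies each $\omega(F)$ by a factor in $[1,\kappa^n]$.
Hence $L(\sigma_x,\beta)\le\kappa^n\nu c\le\kappa^{n+2}g(s_0)$.
\end{proof}

\paragraph{Ranks.}
For $r\in\RR^I$ and $u\in\RR^{2n}$, with $u_0\defas0$, the \emph{rank} of a monomial is $\rk(x_ey_i)\defas r_e+u_i$.
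The rank of a polynomial is the least rank of its monomials, and $\rk0\defas\infty$.
Let $\F$ be the set of linear forms $(r_e+u_i)-(r_{e'}+u_{i'})$ in $(r,u)$.
It is closed under negation and contains each $u_i$.
Put
\[
R\defas(2n+d)\binom{2n+d}{d}.
\]

\begin{lemma}\label{lem:det}
If the rows of a matrix are forms in $\F$ or forms $\pm r_e$, then its minors have absolute value at most $\binom{2n+d}{d}$.
\end{lemma}

\begin{proof}
Within the columns of $r$, each row has at most one entry $1$, at most one entry $-1$, and zeros elsewhere.
This block is therefore totally unimodular, and so is the block of $u$.
Consider a minor with $k_1\le d$ columns from the first block and $k_2\le2n$ from the second.
Its Laplace expansion along the first $k_1$ columns has $\binom{k_1+k_2}{k_1}$ terms, each in $\{-1,0,1\}$.
\end{proof}

A \emph{rank witness} is a pattern together with an integer vector $(r,u)$ such that
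\[
\rk U_{s,b}\ge\rk V_{s,b}\ \text{ for all }(s,b),\qquad u_i\ge1\ \text{ for }1\le i\le\rho(s_0).
\]
These conditions can be checked in polynomial time.

\begin{lemma}\label{lem:rank}
A game is limit-sure winning if and only if it has a rank witness.
In that case, it has one with $\|(r,u)\|_\infty\le R$.
\end{lemma}

\begin{proof}
Given a rank witness and $\eps\in(0,1)$, put $x_e=\eps^{r_e}$ and $y_i=\eps^{u_i}$.
Whenever $U_{s,b}\ne0$, we have
\[
U_{s,b}\le C\eps^{\rk U_{s,b}}\le C\eps^{\rk V_{s,b}}\le(C/\mu)V_{s,b}.
\]
Lemma~\ref{lem:system}(ii) gives $L(\sigma_x)\le(C/\mu)^{n+2}n\eps$.
Hence $L^*=0$.

Conversely, let $L^*=0$.
Lemma~\ref{lem:system}(i) gives a sequence of $1$-solutions along which $g(s_0)\to0$.
Passing to a subsequence, we may assume that the pattern is constant.
If $U_{s,b}\ne0$, then $V_{s,b}\neq0$, and we may also assume that the same monomial $\mon_{s,b}$ of $V_{s,b}$ is always a largest one.
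Consider the linear system
\begin{equation}\label{eq:ranklp}
\rk\mon-\rk\mon_{s,b}\ge0,\qquad u_i\ge1,
\end{equation}
where $(s,b)$ ranges over all pairs, $\mon$ over the monomials of $U_{s,b}$, and $i$ over $[\rho(s_0)]$.

Suppose that~\eqref{eq:ranklp} is infeasible.
By Farkas' lemma, some nonnegative combination of its left-hand sides vanishes identically and gives positive weight to a constraint $u_i\ge1$.
Evaluate this combination at $(r,u)=-\log(x,y)$ along the sequence.
Since $\mu\mon\le U_{s,b}\le V_{s,b}\le C\mon_{s,b}$, the forms of the first kind stay at least $-\log(C/\mu)$.
Since $y_i\le g(s_0)$, those of the second kind tend to infinity.
This is a contradiction.

Thus~\eqref{eq:ranklp} is feasible.
Its solution set is closed under multiplication by positive integers.
By Theorem~\ref{thm:cramer} and Lemma~\ref{lem:det}, it has an integer solution bounded by $R$, and this is a rank witness.
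\end{proof}

For other thresholds, we must also preserve the ratios between monomials of comparable size.

\paragraph{Similar points.}
For $K>0$, put $\clip_K(t)\defas\max\{-K,\min\{K,t\}\}$.
Let $\mathcal G$ be a set of linear forms that is closed under negation.
Two points $\xi,\xi'$ are \emph{$(\mathcal G,K)$-similar} if $\clip_Kf(\xi)=\clip_Kf(\xi')$ for all $f\in\mathcal G$.
This holds whenever $\xi'$ satisfies
\begin{equation}\label{eq:similar}
f(\xi')\ge\clip_Kf(\xi)\qquad\text{for all }f\in\mathcal G\text{ with }f(\xi)\ge-K.
\end{equation}
The right-hand sides lie in $[-K,K]$, and $\xi'=\xi$ is a solution.

We use similarity through the following observation.
Take two positive vectors whose negative logarithms are $(\mathcal G,K)$-similar.
Take a finite family of monomials such that the differences of their exponent vectors lie in $\mathcal G$, and let $\mon^*$ be a largest one at the first vector.
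Each ratio $\mon/\mon^*$ is then either equal at the two vectors or at most $2^{-K}$ at both.
Consequently:
\begin{itemize}
\item[$(\ast)$] If $U$ is a nonnegative combination of these monomials with coefficient sum at most $T$, then the values of $U/\mon^*$ at the two vectors differ by at most $T2^{-K}$.
\end{itemize}

\begin{lemma}\label{lem:compress}
Let $\eta\in(0,1]$, $K\defas\lceil\log(4C/(\eta\mu))\rceil$, and $E\ge K$.
Let $(x,y)$ be a $1$-solution with $g(s_0)\le1$.
Then the same pattern has a $(1+\eta)$-solution $(x',y')$ with all coordinates in $[2^{-ER},2^{ER}]$ whose function $g'$ satisfies $g'(s_0)\le g(s_0)+\eta$.
Any chosen coordinates of $x$ that lie in $[2^{-E},2^E]$ can be kept unchanged.
\end{lemma}

\begin{proof}
Write down~\eqref{eq:similar} for $\mathcal G=\F$ and $\xi=-\log(x,y)$, and add the equations that fix the chosen coordinates.
By Theorem~\ref{thm:cramer} and Lemma~\ref{lem:det}, there is a solution with $\|\xi'\|_\infty\le ER$.
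Put $(x',y')=2^{-\xi'}$.

Fix $(s,b)$ with $U_{s,b}\ne0$.
Let $\mon^*$ be a largest monomial at $(x,y)$ among those of $U_{s,b}$ and $V_{s,b}$.
Let $\bar U,\bar V$ be the values of $U_{s,b}/\mon^*$ and $V_{s,b}/\mon^*$ at $(x,y)$, and let $\bar U',\bar V'$ be their values at $(x',y')$.
We have $\bar V=\max\{\bar U,\bar V\}\ge\mu$.
By $(\ast)$, each value changes by at most $C2^{-K}\le\eta\mu/4$.
Therefore $\bar V'\ge\mu/2$, and
\[
\bar U'\le\bar V'+\eta\mu/2\le(1+\eta)\bar V'.
\]
For $i\in[\rho(s_0)]$, we have $y_i\le1$, so either $y_i'=y_i$ or $y'_i\le2^{-K}$.
Hence $g'(s_0)\le g(s_0)+n2^{-K}\le g(s_0)+\eta$.
\end{proof}

A \emph{floating-point number} is a number $j2^k$, where the integers $j>0$ and $k$ are written in binary.
A \emph{certificate} is a pattern together with a floating-point vector $(x,y)$.

\begin{lemma}\label{lem:verify}
There is a polynomial-time algorithm that, given a game, a rational $\zeta\in(0,1]$, and a certificate, either rejects or outputs a rational $\Lambda\ge L(\sigma_x)$.
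Some certificate of polynomial size yields $\Lambda\le L^*+\zeta$.
The same holds if the input prescribes the support and floating-point weights at some observations, with $L^*$ replaced by the infimum over the policies that obey the prescription.
\end{lemma}

\begin{proof}
Put $\eta=\zeta/(100n)$.
Each $U=U_{s,b}$ is a sum of at most $C$ positive terms, and each term is a rational multiple of a power of two.
If $U\ne0$, choose a power of two between $\eta/(2C)$ and $\eta/C$ times the largest term, and round every term up to a multiple of it.
This gives, in polynomial time, a number $\tilde U\in[U,(1+\eta)U]$.
Compute $\tilde V$ in the same way, and leave zero sums unchanged.

The algorithm checks the prescription, checks that $\tilde U\le(1+\eta)^4\tilde V$ for every pair, and checks that $y_i\le2$ for $i\in[\rho(s_0)]$.
It rounds these $y_i$ up to multiples of $\eta/n$ and adds them, obtaining $\tilde g\in[g(s_0),g(s_0)+\eta]$.
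It outputs $\Lambda\defas(1+\eta)^{5n+10}\tilde g$.
If the checks succeed, then $(x,y)$ is a $(1+\eta)^5$-solution, so $\Lambda\ge L(\sigma_x)$ by Lemma~\ref{lem:system}(ii).

To obtain a good certificate, start from weights with loss at most $L^*+\eta$.
Apply Lemma~\ref{lem:system}(i) and then Lemma~\ref{lem:compress}, with the least $E\ge K$ that covers the prescribed weights.
Note that $\log(ER)$ is polynomial in the input size.
Round each unprescribed coordinate up, by a factor of at most $1+\eta$, to a floating-point number of polynomial size.
The result is a $(1+\eta)^3$-solution with $g(s_0)\le(1+\eta)(L^*+2\eta)\le L^*+4\eta$.
It passes all checks, and
\[
\Lambda\le(1+\eta)^{15n}(L^*+5\eta)\le(1+30n\eta)(L^*+5\eta)\le L^*+\zeta.\qedhere
\]
\end{proof}

The last lemma shows that a single policy with loss below $\gamma$ already yields a limit-sure family: it suffices to raise its weights to higher and higher powers.

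\begin{lemma}\label{lem:power}
For all weights $x$ and all $t>0$, the weights $x^t\defas(x_e^t)_e$ satisfy
$L(\sigma_{x^t})\le\gamma^{-1}\bigl(L(\sigma_x)/\gamma\bigr)^t$.
In particular, $L^*=0$ or $L^*\ge\gamma$.
\end{lemma}

\begin{proof}
Fix $\beta\colon\S\to\B$.
Let $\alpha$ range over the maps $\S\to\A$ with $(o(s),\alpha(s))\in I$ for all $s$, and put $x^\alpha\defas\prod_sx_{o(s),\alpha(s)}$.
Expanding~\eqref{eq:forest} gives
\[
L(\sigma_x,\beta)=\frac{\sum_\alpha N_\alpha x^\alpha}{\sum_\alpha D_\alpha x^\alpha},\qquad
D_\alpha\defas\sum_F\ \prod_{s\text{ non-root}}\delta(s,\alpha(s),\beta(s))(F(s)),
\]
where $N_\alpha$ is the same sum with the additional factor $c(F[s_0])$.
The forests with a given set of roots contribute at most $1$ to $D_\alpha$.
Hence $0\le N_\alpha\le D_\alpha\le2^n$.
Every nonzero coefficient is at least $\mu^n$, and there are at most $|\A|^n$ maps $\alpha$.
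With $\max\emptyset=0$, put
\[
\varphi(x)\defas\frac{\max\{x^\alpha:N_\alpha>0\}}{\max\{x^\alpha:D_\alpha>0\}}.
\]
Then $\gamma\varphi(x)\le L(\sigma_x,\beta)\le\varphi(x)/\gamma$ and $\varphi(x^t)=\varphi(x)^t$.
It follows that $L(\sigma_{x^t},\beta)\le\gamma^{-1}(L(\sigma_x,\beta)/\gamma)^t$.
Maximizing over $\beta$ proves the inequality.
If $L(\sigma_x)<\gamma$, then its right-hand side tends to zero as $t\to\infty$.
\end{proof}

\subsection{Lower Bound}

NP-hardness holds already for limit-sure reachability in POMDPs~\cite[Theorem~1]{ACSS24}.
We now prove the finer lower bounds of Theorem~\ref{thm:sharp}.
In all constructions, $\bot$ is an absorbing non-target state.

\paragraph{Races.}
Consider POMDPs with actions $0,1$ and observations $z_0,z_1,\dots$, and let $p_i$ be the probability of action $1$ at $z_i$.
The \emph{race} $[p_i^a\ll p_j^b]$ is the following gadget with $a+b+1$ states.
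From its entry state, a fair coin leads to one of two paths.
The first has $a$ states with observation $z_i$, and the second has $b$ states with observation $z_j$.
On both paths, action $1$ advances and action $0$ returns to the entry.
Completing the first path \emph{fails} the race, and completing the second \emph{passes} it.
An empty path is completed immediately.

The race is passed with probability $p_j^b/(p_i^a+p_j^b)$, and it never ends if the denominator is zero.
States at which the action is irrelevant receive observation $z_0$.

\begin{proposition}\label{prop:patience}
The lower bound in Theorem~\ref{thm:sharp}(b) holds.
\end{proposition}

\begin{proof}
Let $n_1=\min\{n,d\}$ and $n_2=\max\{n,d\}$.
Put $j=\lfloor n_1/20\rfloor\ge1$ and $k=\lfloor10n_2/n_1\rfloor\ge10$.
Then $H\le(2\mathrm{e}\,n_2/n_1)^{n_1}\le k^{40j}$.
It therefore suffices to force a positive probability of at most $\eps^{k^{j/2}}$.

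Suppose that $d\le n$.
The POMDP runs the race $[p_0\ll1]$ and then the races $[p_i\ll p_{i-1}^k]$ for $i=1,\dots,j$.
Any failure leads to $\bot$.
After the races comes a state with observation $z_j$, where action $0$ loops and action $1$ leads to $\top$.
There are $j(k+2)+5\le n$ states, and the policy size is $2(j+1)\le d$.
The policies $p_i=t^{(k+1)^i}$ with $t\to0$ show that $L^*=0$.
A policy with loss at most $\eps\le1/4$ must satisfy $p_0\le\eps/(1-\eps)\le\sqrt\eps$, $p_i\le p_{i-1}^k$ for all $i\in[j]$, and $p_j>0$.
Hence $0<p_j\le\eps^{k^j/2}\le\eps^{k^{j/2}}$.

Suppose that $d>n$.
We use the generalized Purgatory game of~\cite{HIM14}.
It has states $1,\dots,j$ with distinct observations, and it starts in state $1$.
Both players choose numbers in $[k]$.
Equal numbers lead to the next state, or to $\top$ from state $j$.
The play moves to $\bot$ if the controller's number is larger, and to state $1$ if it is smaller.
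Giving $\top$ and $\bot$ the observation of state $1$, we have $j+2\le n$ states and policy size $jk\le d$.

A policy defines a product distribution $\nu$ on the words in $[k]^j$, which we order lexicographically.
Against $\beta\in[k]^j$, its loss is $\nu({>}\beta)/\nu({\ge}\beta)$, or $1$ if $\nu({\ge}\beta)=0$.
Under the weights $x_{i,a}=t^{ak^{j-i}}$, each word is $t$ times as likely as its predecessor, so the loss is at most $t$.
Thus $L^*=0$.
If a policy has loss at most $\eps$, then the last word has positive probability, and $\nu({>}\beta)\le\eps\,\nu({\ge}\beta)$ for all $\beta$.
Chaining these inequalities bounds the probability of the last word by $\eps^{k^j-1}$.
One of its $j$ factors is then at most $\eps^{(k^j-1)/j}\le\eps^{k^{j/2}}$.
\end{proof}

\begin{proposition}\label{prop:clique}
Given a graph on $[\ell]$ and an integer $2\le k\le\ell$, one can construct in polynomial time a POMDP with policy size $2(k+1)$ that is limit-sure winning if and only if the graph has a clique of size $k$.
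\end{proposition}

\begin{proof}
Use observations $z_0,\dots,z_k$.
The POMDP runs one block for each pair $i<j$ in $[k]$, and it moves to $\top$ after the last block.
A block runs one trial for each ordered pair $(v,w)$ of adjacent vertices.
The trial consists of the races
\[
[p_0^{2v+1}\ll p_i],\quad[p_i\ll p_0^{2v-1}],\quad[p_0^{2w+1}\ll p_j],\quad[p_j\ll p_0^{2w-1}].
\]
Passing all four completes the block.
Failing one starts the next trial.
When no trial remains, the play moves to $\bot$.

If $v_1,\dots,v_k$ is a clique, take $p_0=t$ and $p_i=t^{2v_i}$ with $t\in(0,1)$.
Every race ends almost surely.
In block $(i,j)$, the trial $(v_i,v_j)$, if reached, succeeds with probability tending to $1$ as $t\to0$.
Hence $L^*=0$.

Conversely, take a policy with loss below $2^{-\ell^2}$.
A block has at most $\ell^2$ trials, so every block has a trial that succeeds with probability above $1/2$.
For this trial,
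\[
p_0^{2v+1}<p_i<p_0^{2v-1}\qquad\text{and}\qquad p_0^{2w+1}<p_j<p_0^{2w-1}.
\]
In particular, $0<p_0<1$, and the intervals $(p_0^{2v+1},p_0^{2v-1})$ are pairwise disjoint.
Each $p_i$ thus determines one vertex, and these vertices are pairwise adjacent.
\end{proof}

We can now assemble the proofs of the main results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rank}, the limit-sure problem is in NP, since $\log R=O(n+d)$.
This also covers the approximation problem with $\lambda=0$.
For $\lambda>0$, apply Lemma~\ref{lem:verify} with $\zeta=\min\{1,\eps\lambda\}$, guess a certificate, and accept if $\Lambda\le\lambda+\zeta$.
Some guess is accepted if $L^*\le\lambda$, and none is accepted if $L^*>(1+\eps)\lambda$.
Each of the problems contains limit-sure reachability in POMDPs, so it is NP-hard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) The first claim is Lemma~\ref{lem:power}.
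For the second, take $\B=\A$ and a path of $n-2$ states followed by $\bot$.
If the two actions agree, then the play advances with probability $\mu$.
In all other cases, it moves to $\top$.
The opponent does best by copying a most likely action, so the uniform policy is optimal and $L^*=(\mu/|\A|)^{n-2}$.

(b) Put $\eta=\eps/(100n)$ and start from a policy with loss at most $L^*+\eta$.
Lemmas~\ref{lem:system} and~\ref{lem:compress}, with $E=K$, give a policy with loss at most $(1+\eta)^{n+2}(L^*+2\eta)\le L^*+\eps$.
Its positive probabilities are at least $2^{-2KR}/|\A|$.
We have $n+d\le H$ and $\binom{2n+d}{d}=\prod_{i=1}^d(1+2n/i)\le H^2$.
Hence $R\le2H^3$ and $K=O(H\log(1/(\eps\mu)))$, which gives the upper bound.
The lower bound is Proposition~\ref{prop:patience}.

(c) Fix one of the at most $2^d$ supports.
It determines the states that can reach $\top$.
By Cramer's rule, the reachability probability is then a quotient of two determinants.
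These are polynomials of degree at most $n$ in at most $d$ action probabilities, and interpolation computes them in time $|G|^{O(d)}$.
By~(a), it suffices to decide whether the quotient exceeds $1-\gamma$ for some policy with this support.
This is an existential sentence over the reals with at most $d$ variables and $O(d)$ polynomials of degree $O(n)$.
It is decidable in time $|G|^{O(d)}$~\cite{Ren92}.

The lower bounds follow from Proposition~\ref{prop:clique}.
Indeed, $k$-clique is W[1]-hard, and under the Exponential Time Hypothesis it has no algorithm with running time $f(k)\ell^{o(k)}$~\cite{CHKX06}.
\end{proof}

\subsection{Extensions}

We first treat memory, the computation of policies, and teams.

\begin{corollary}\label{cor:memory}
Theorem~\ref{thm:main} also holds for policies with memory $m$, where $m$ is part of the input and is written in unary.
\end{corollary}

\begin{proof}
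As in~\cite{ACSS24}, guess the update function and form the product game with states $\S\times[m]$ and observations $\Z\times[m]$.
The opponent gains no information, since the memory state is determined by the history.
The optimal loss is therefore the least optimal loss of these finitely many product games, and Theorem~\ref{thm:main} applies.
Hardness holds for $m=1$.
\end{proof}

\begin{corollary}
Given a game and $\eps\in(0,1]$ in binary, a policy with floating-point weights and loss at most $(1+\eps)L^*$ can be computed in polynomial time with an NP oracle, provided that $L^*>0$.
If $L^*=0$, then a rank witness can be computed in the same way.
\end{corollary}

\begin{proof}
A rank witness, if one exists, is found by prefix search.
Otherwise $L^*\ge\gamma$.
Apply Lemma~\ref{lem:verify} with $\zeta=\eps\gamma/2$.
By binary search, find the least multiple of $\zeta$ that bounds the output of some certificate within the polynomial size bound.
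Then find such a certificate by prefix search.
Its policy has loss at most $L^*+2\zeta\le(1+\eps)L^*$.
\end{proof}

In a \emph{team game}, there are $k$ controllers who share the objective.
Each has its own actions and observation map, and they randomize independently.
The transitions are listed for all action profiles.

\begin{corollary}\label{cor:team}
Theorem~\ref{thm:main} also holds for team games.
\end{corollary}

\begin{proof}
Split each step into $k+1$ steps.
At state $s$, the opponent chooses $b$, and the play moves to $(s,b)$.
At state $(s,b,a_1,\dots,a_{i-1})$, a single controller chooses $a_i$.
It observes only $i$ and the observation of team member $i$ at $s$.
Formally, its actions are action profiles, of which only coordinate $i$ is used.
After the choice of $a_k$, the original transition is applied.
Actions of the player who is not moving have no effect, and the new states inherit the cost or priority of $s$.

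The new game has polynomial size.
Its memoryless policies describe exactly the tuples of independent memoryless policies.
The loss against each $\beta\colon\S\to\B$ is unchanged, and such strategies suffice for the opponent in both games.
\end{proof}

For reachability with perfect observation, memoryless policies achieve the value of a team game up to any positive error~\cite{B26a}.
Corollary~\ref{cor:team} therefore contains the NP upper bound of~\cite{B26b}.

\paragraph{Partially informed opponents.}
It remains to ask whether the opponent must be perfectly informed.
Give the opponent its own observation map $o'\colon\S\to\Z'$.
If its memory is unbounded, then the limit-sure problem is EXPTIME-hard even for $|\A|=1$, because it is the complement of positive safety in POMDPs~\cite{CDH10}.
We settle the case in which it uses memoryless policies $\tau\colon\Z'\to\Delta(\B)$.
In the rest of this section, the supremum in the definition of $L(\sigma)$ ranges over these policies.

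\begin{theorem}\label{thm:two}
Against a memoryless, partially informed opponent, the limit-sure problem and the approximation problem are $\Sigma_2^p$-complete for each of the three objectives.
\end{theorem}

\begin{proof}[Proof sketch]
We compress the controller's weights so that every reply to the new weights is matched by a reply to the old ones.
We guess the compressed weights, and Lemma~\ref{lem:verify} shows that a wrong guess has a short refutation.
\end{proof}

\begin{proof}
\emph{Reduction to additive error.}
Fix supports $I,J$ for the two players, with weights $x,w$.
For a parity objective, assign cost $1$ to the recurrent classes whose least priority is odd and cost $0$ to all other states.
These costs depend only on $I$ and $J$, and the loss is their long-run average.
The expansion in Lemma~\ref{lem:power}, now over pairs of actions, writes the loss as $L(x,w)=N(x,w)/D(x,w)$.
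Every monomial has degree $n$ in $x$ and degree $n$ in $w$, and $N\le D$ coefficientwise.
The nonzero coefficients are at least $\mu^n$, and those of $D$ sum to at most $(2|\A||\B|)^n$.

With $\gamma'\defas(\mu/(2|\A||\B|))^n$, the proof of Lemma~\ref{lem:power} gives $L(x^t,w^t)\le(L(x,w)/\gamma')^t/\gamma'$.
For every $J$, the map $w\mapsto w^t$ is a bijection.
Hence $L^*=0$ or $L^*\ge\gamma'$.
For both problems, it thus suffices to separate $L^*\le\lambda$ from $L^*>\lambda+\zeta$, for a given rational $\zeta\in(0,1]$.

\emph{Small policies.}
Let $\mathcal G_T$ denote the linear forms with integer coefficients of absolute value at most $T$, in the relevant dimension.
Put $K=\lceil\log(12/(\zeta\gamma'))\rceil$.
Suppose that $-\log(x,w)$ and $-\log(x',w')$ are $(\mathcal G_n,K)$-similar.
Divide $N$ and $D$ by a monomial of $D$ that is largest at $(x,w)$.
The denominator is then at least $\mu^n$ at $(x,w)$.
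By $(\ast)$, the numerator and the denominator each change by at most $(2|\A||\B|)^n2^{-K}$.
Since $N\le D$, we get
\begin{equation}\label{eq:close}
|L(x,w)-L(x',w')|\le2^{1-K}/\gamma'\le\zeta/6.
\end{equation}

Put $k=|\Z'||\B|$ and $M=(k+1)!\,n^k$.
Take $x$ with $L(\sigma_x)\le L^*+\zeta/6$, and let $r=-\log x$.
By~\eqref{eq:similar} and Theorem~\ref{thm:cramer}, there is a point $r'$ that is $(\mathcal G_{Mn},MK+1)$-similar to $r$ and satisfies $\|r'\|_\infty\le d\cdot d!\,(Mn)^d(MK+1)$.
The logarithm of this bound is polynomial in the input size.

We claim that, for every $J$ and every $v'\in\RR^J$, there is $v\in\RR^J$ such that $(r,v)$ and $(r',v')$ are $(\mathcal G_n,K)$-similar.
By~\eqref{eq:similar}, it suffices to solve for $v$ a system
\[
f_i(r)+\tilde f_i(v)\ge b_i,
\]
where the forms have integer coefficients bounded by $n$, $|b_i|\le K$, and $f_i(r')+\tilde f_i(v')\ge b_i$.
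Suppose that it is infeasible.
Farkas' lemma gives multipliers $\pi_i\ge0$ with $\sum_i\pi_i\tilde f_i=0$ and $\sum_i\pi_i(b_i-f_i(r))>0$.
We may take $\pi$ on an extreme ray of the cone $\{\pi\ge0:\sum_i\pi_i\tilde f_i=0\}$.
It then has at most $k+1$ nonzero entries, and by Cramer's rule we may scale these to integers of size at most $k!\,n^k$.
The form $f=\sum_i\pi_if_i$ lies in $\mathcal G_{Mn}$, the number $b=\sum_i\pi_ib_i$ satisfies $|b|\le MK$, and $f(r)<b\le f(r')$.
This contradicts the similarity of $r$ and $r'$, and the claim follows.

By the claim and~\eqref{eq:close}, the weights $x'=2^{-r'}$ satisfy $L(\sigma_{x'})\le L^*+\zeta/3$.
Rounding the weights up by factors of at most $1+\eta$ multiplies the loss by at most $(1+\eta)^n$.
With $\eta=\zeta/(12n)$, we obtain floating-point weights of polynomial size with loss at most $L^*+\zeta/2$.

\emph{Verification.}
Build a POMDP in which one controller plays both roles.
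At state $s$, it observes $(1,o(s))$ and chooses $a$.
At state $(s,a)$, it observes $(2,o'(s))$ and chooses $b$, after which $\delta(s,a,b)$ is applied.
Both states have cost $1-c(s)$, or the priority of $s$ plus one.
The loss of the pair $(\sigma,\tau)$ in this POMDP is $1-L(\sigma,\tau)$.

Given floating-point weights $x$, prescribe them at the observations $(1,z)$.
The optimal loss of the POMDP is then $1-L(\sigma_x)$.
Apply Lemma~\ref{lem:verify} with error $\zeta/2$, and ask whether some certificate within its size bound yields $\Lambda<1-\lambda-\zeta/2$.
This question is in NP.
The answer is yes if $L(\sigma_x)>\lambda+\zeta$, and it is no if $L(\sigma_x)\le\lambda+\zeta/2$.
Guessing $x$ and accepting when the answer is no is therefore a $\Sigma_2^p$ algorithm.

\emph{Hardness.}
Deciding a sentence $\exists X\,\forall Y\,\psi$, with $\psi$ in disjunctive normal form, is $\Sigma_2^p$-hard~\cite{Sto76}.
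Let $\psi$ have $\ell$ occurrences of literals.
In our game, each non-absorbing state queries a variable, and both players observe only the name of this variable.
The controller answers the queries in $X$ with a truth value, and the opponent answers those in $Y$.

The game proceeds in rounds.
A round first queries each variable of $X$ twice in a row, and moves to $\bot$ if the two answers differ.
It then goes through the terms of $\psi$ and queries their literals.
It moves to $\top$ as soon as the answers satisfy a term.
If no term is satisfied, then a new round starts.

If the sentence is true, let the controller play a witness deterministically.
Then $\bot$ is never reached.
Given $\tau$, fix an assignment of $Y$ in its support.
In each round, all answers agree with this assignment with a fixed positive probability, and then $\top$ is reached.
Hence $L^*=0$.

If the sentence is false, take any $\sigma$.
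Assign to each variable of $X$ a most likely answer, and let $\eta\le1/2$ be the largest probability of an opposite answer.
Let the opponent play an assignment of $Y$ that falsifies $\psi$ together with this assignment of $X$.
A round ends in $\bot$ with probability at least $2\eta(1-\eta)\ge\eta$, and in $\top$ with probability at most $\ell\eta$.
The loss is therefore at least $1/(\ell+1)$ if $\eta>0$, and it is $1$ if $\eta=0$.
Hence $L^*>0$.
\end{proof}

\section{Conclusion and Future Work}

For small-memory policies, limit-sure winning remains NP-complete when we add a perfectly informed opponent or long-run average costs, and approximation at an arbitrary threshold is no harder.
A memoryless, partially informed opponent raises the complexity by exactly one level of the polynomial hierarchy.

Two questions remain.
We do not know whether the running time $|G|^{O(d)}$ of Theorem~\ref{thm:sharp}(c) can be achieved against an opponent.
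Also, once the pattern is fixed, the conditions on a rank witness are a Boolean combination of linear inequalities with at most four variables each.
It would be useful to learn how well solvers for linear arithmetic handle them.

\end{document}
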